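# Noncommutative Kostka Numbers, Kostka–Gessel Numbers and Lorentzian Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ribbon Schur functions are known to have nonnegative coefficients in Tevlin's monomial and fundamental bases of noncommutative symmetric functions. This paper shows that the generating polynomials of both expansions are Lorentzian, determines exactly which coefficients are nonzero, and proves that the Lorentzian property of the fundamental expansion is preserved by multiplication. The method also proves the log-concavity form of the Neggers–Stanley conjecture for all strongly planar posets with arbitrary labelings, in particular for all skew shapes.

## 1. Introduction.

Tevlin [T] introduced a monomial basis $M^I$ and a fundamental basis $L^I$ in the algebra **NSym** of [GKL], together with a Cauchy identity and a scalar product. The central positivity statement of that theory concerns the expansions
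$$R^I=\sum_J K_{IJ}M^J=\sum_J G_{IJ}L^J .$$
It says that the noncommutative Kostka numbers $K_{IJ}=\langle R^I\mid S^J\rangle$ and the Kostka–Gessel numbers $G_{IJ}=\langle R^I\mid R^J\rangle$ are nonnegative integers. It was proved in [HNTT], and $q$-analogs were found in [NTW].

More is true of the classical Kostka numbers. Dominance order decides which of them vanish, and normalized Schur polynomials are Lorentzian [HMMS]. I will prove results of both kinds for the two noncommutative expansions. The new entries in the table are in bold.

| | $s_\lambda$ in $m_\mu$ | $R^I$ in $M^J$ | $R^I$ in $L^J$ |
|---|---|---|---|
| nonnegativity | tableaux | [HNTT] | [HNTT] |
| Lorentzian property | [HMMS] | **Proposition 1** | **Proposition 1** |
| nonvanishing | dominance | **Proposition 2** | **Proposition 2** |

The specialization $\sum_J G_{IJ}t^{\ell(J)-1}$ is the descent polynomial of a labeled poset. The Neggers–Stanley conjecture predicted that all such polynomials have only real zeros. Brändén [B] disproved it, leaving the question of log-concavity. Alexandersson and Jal [AJ] proved ultra log-concavity for naturally labeled posets of width two. Real-rootedness was recently proved for naturally labeled zigzags [A, To] and generalized snakes [BJ]. I know of no earlier log-concavity result covering all ribbons. Section 7 gives one for all labeled strongly planar posets.

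## 2. Notations.

### 2.1. Compositions.

Write $[p,q]=\{p,\dots,q\}$ and $[n]=[1,n]$. For a composition $I=(i_1,\dots,i_r)$ of $n\ge1$, put $\ell(I)=r$ and
$$D(I)=\{i_1,\ i_1+i_2,\ \dots,\ i_1+\dots+i_{r-1}\},\qquad A(I)=[n-1]\setminus D(I).$$
The relation $J\preceq I$ means $D(J)\subseteq D(I)$. I write $x^A=\prod_{i\in A}x_i$, and $[u^k]F$ for the coefficient of $u^k$ in $F$. The commutative complete symmetric polynomial of degree $k$ is $h_k$.

### 2.2. Noncommutative Symmetric Functions.

The algebra **NSym** is freely generated over $\mathbb R$ by $S_1,S_2,\dots$. One sets $S^I=S_{i_1}\cdots S_{i_r}$ and $R^I=\sum_{J\preceq I}(-1)^{\ell(I)-\ell(J)}S^J$. Power sums are defined by $nS_n=\sum_{k=0}^{n-1}S_k\Psi_{n-k}$, with $S_0=1$. Tevlin's bases are given by $M^\emptyset=1$ and
$$rM^{(i_1,\dots,i_r)}=\sum_{k=1}^r(-1)^{k-1}\Psi_{i_1+\dots+i_k}M^{(i_{k+1},\dots,i_r)},\qquad L^I=\sum_{J\succeq I}M^J .$$

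Two results from [HNTT, §§4–5] will be used. The second also appears in [T].

**(N1)** $G_{IJ}$ is the number of permutations of $[n]$ such that, for every $i\in[n-1]$:

- the letter $i+1$ stands to the left of $i$ if and only if $i\in D(I)$;
- the letter $i+1$ is immediately followed by a smaller letter if and only if $i\in D(J)$.

**(N2)** Let $I$ be a composition of $m$. If $D(K)\cap[m-1]\subseteq D(I)$ and $m+D(J)\subseteq D(K)$, then the coefficient of $L^K$ in $L^IL^J$ is $\binom{m-\ell(I)+\ell(J)}{\ell(K)-\ell(I)}$. Otherwise it is zero.

For $f=\sum c_JL^J$ homogeneous of degree $n\geq 1$, define
$$\widehat f(x_1,\dots,x_{n-1},z)=\sum_J c_J\,x^{A(J)}z^{\ell(J)-1}.$$
This polynomial is homogeneous of degree $n-1$. If also $f=\sum k_JM^J$, the definition of $L^J$ gives
$$\sum_J k_J\,x^{A(J)}z^{\ell(J)-1}=\widehat f(x_1+z,\dots,x_{n-1}+z,z).\tag{1}$$

### 2.3. Lorentzian Polynomials.

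A homogeneous polynomial of degree $d$ with nonnegative coefficients is **Lorentzian** [BH] if two conditions hold.

- Its support is M-convex: if $\alpha,\beta$ are in the support and $\alpha_i>\beta_i$, then for some $j$ with $\alpha_j<\beta_j$, moving one unit of $\alpha$ from coordinate $i$ to coordinate $j$ stays in the support.
- The Hessian of each partial derivative of order $d-2$ has at most one positive eigenvalue.

Nonnegative constants and linear forms, including zero, are Lorentzian. I will use the following facts from [BH].

**(L1)** The class is closed under products, partial derivatives, and substitution of nonnegative linear forms for the variables (Corollary 2.32, Theorem 2.10). Hence it is closed under $[u^k]$.

**(L2)** It is closed under taking the multi-affine part (Corollary 3.5) and under polarization (Proposition 3.1). To polarize a variable $z$ of degree at most $r$ is to replace each $z^k$ by the average of the squarefree monomials of degree $k$ in $r$ new variables.

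**(L3)** Let $\mathcal N$ be the linear map $w^\alpha\mapsto w^\alpha/\alpha!$. If $\mathcal N(F)$ and $\mathcal N(G)$ are Lorentzian, so is $\mathcal N(FG)$ (Corollary 3.8).

**(L4)** The form $\sum_{k=0}^d a_kt^kz^{d-k}$ is Lorentzian if and only if the sequence $a_k/\binom dk$ is nonnegative, log-concave and without internal zeros (Example 2.26). One then calls $\sum a_kt^k$ **ultra log-concave of order $d$**.

Following [BLP], call $F$ **denormalized Lorentzian**, or DL, if $\mathcal N(F)$ is Lorentzian. The next lemma collects standard consequences.

**Lemma 1.** *Nonnegative linear forms and the polynomials $h_k$ are DL. The class DL is closed under products and under $[u^k]$. A multi-affine DL polynomial is Lorentzian.*

*Proof.* One has $\mathcal N(h_k(w_1,\dots,w_r))=(w_1+\dots+w_r)^k/k!$ and $\mathcal N([u^k]F)=\partial_u^k\mathcal N(F)|_{u=0}$. Products are covered by (L3), and $\mathcal N$ fixes multi-affine polynomials. ∎

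## 3. Results.

1. *Ribbon Schur Functions are Lorentzian.* For every composition $I$, both
$$\sum_J G_{IJ}\,x^{A(J)}z^{\ell(J)-1}\qquad\text{and}\qquad\sum_J K_{IJ}\,x^{A(J)}z^{\ell(J)-1}\tag{2}$$
are Lorentzian. This is the main result, proved in Section 4. For the first polynomial, "Lorentzian" cannot be improved to "stable".

2. *An Analog of Dominance Order.* Section 5 gives explicit inequalities on $I$ and $J$ that are equivalent to $G_{IJ}>0$, and likewise for $K_{IJ}>0$.

3. *Multiplication Preserves the Lorentzian Property.* The nonnegativity of the structure constants (N2) is strengthened in Section 6: if $\widehat f$ and $\widehat g$ are Lorentzian, so is $\widehat{fg}$.

4. *Log-Concavity for Planar Posets.* The descent polynomial of every labeled strongly planar poset is ultra log-concave. So is the $h^*$-polynomial of every unit flow polytope. Both statements are proved in Section 7.

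## 4. The Lorentzian Property of Ribbon Schur Functions.

**Proposition 1.** *For every composition $I$, the two polynomials (2) are Lorentzian.*

The proof needs a recursion for a multi-affine refinement of $\widehat{R^I}$.

### 4.1. A Divided Difference Recursion.

Define two operators on polynomials in $s,t$, treating all other variables as constants:
$$T_0F=\frac{F(s,t)-F(t,t)}{s-t},\qquad T_1F=\frac{F(s,s)-F(s,t)}{s-t}.$$
Fix a composition $I$ of $n$. Let $d_i=1$ for $i\in D(I)$ and $d_i=0$ for $i\in A(I)$. Put
$$E_n=1,\qquad E_i=T_{d_i}\big((s+y_i)(t+x_i)E_{i+1}\big)\quad(i=n-1,\dots,1).\tag{3}$$

**Lemma 2.** *The polynomial $E_1|_{s=t=0}$ is multi-affine in the variables $x_i,y_i$. Setting every $y_i=z$ in it gives $\widehat{R^I}$.*

*Proof.* Let $W_i$ be the set of arrangements of the letters $i,\dots,n$ in which, for $i\le j<n$, the letter $j+1$ is to the left of $j$ exactly when $d_j=1$. Place $\infty$ at both ends of each arrangement. Call the space between two neighboring symbols a *slot*.

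Label the slots as Brändén and Leander do [BL]. If the smaller neighbor of a slot is $j+1$, the label is $x_j$ when that neighbor is on the left of the slot, and $y_j$ when it is on the right. Distinct slots have distinct labels.

The *weight* of an element of $W_i$ is a product over the slots not adjacent to the letter $i$. A slot with label $w$ contributes $s+w$ if it lies to the left of $i$, and $t+w$ if it lies to the right. I claim that $E_i$ is the total weight of $W_i$. This is clear for $i=n$.

Take an element of $W_{i+1}$ with slot labels $w_1,\dots,w_r$ from left to right, the first $a$ of them to the left of $i+1$. Put
$$P_k=\prod_{j\le k}(s+w_j)\prod_{j>k}(t+w_j).$$
The slots adjacent to $i+1$ have labels $y_i$ and $x_i$. Hence $(s+y_i)(t+x_i)$ times the weight of this element is $P_a$.

Insert $i$ in the $k$-th slot. The other slots keep their labels, and they are exactly the slots not adjacent to $i$. The new weight is therefore
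$$\prod_{j<k}(s+w_j)\prod_{j>k}(t+w_j)=\frac{P_k-P_{k-1}}{s-t}.$$
If $d_i=0$, the allowed slots are $k\le a$, and the new weights sum to $(P_a-P_0)/(s-t)=T_0P_a$. If $d_i=1$, the allowed slots are $k>a$, and the sum is $(P_r-P_a)/(s-t)=T_1P_a$. This proves the claim.

At $s=t=0$ the weight of a permutation in $W_1$ is a squarefree monomial of degree $n-1$. It contains $x_j$ exactly when $j+1$ is not immediately followed by a smaller letter. Now apply (N1). ∎

**Example 1.** For $I=(2,2)$ one finds $E_3=t+x_3$, $E_2=(s+y_2)(s+t+x_2+x_3)$ and
$$E_1|_{s=t=0}=x_1\big(y_1y_2+(y_1+y_2)(x_2+x_3)\big).$$
Thus $R^{22}=L^{211}+2L^{31}+2L^{22}$.

*Proof of Proposition 1.* For $N\ge1$ and $0\le a\le N$,
$$[u^N]\,u^ah_{N-1}(u,s,t)=\frac{s^a-t^a}{s-t}.$$
Hence, for $N>\deg F$,
$$T_0F=[u^N]\,F(u,t)\,h_{N-1}(u,s,t),\qquad T_1F=[u^N]\,F(s,u)\,h_{N-1}(u,s,t).$$
By Lemma 1 both operators preserve the class DL. By (3) every $E_i$ is DL, and so is $[s^0][t^0]E_1$. This last polynomial is multi-affine by Lemma 2, so it is Lorentzian.

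Setting $y_i=z$ and using (L1) shows that $\widehat{R^I}$, the first polynomial in (2), is Lorentzian. The second is Lorentzian by (1) and (L1). ∎

### 4.2. Inequalities.

**Corollary 1.** *Fix a composition $I$ of $n$. Let $c_J=G_{IJ}$ for all $J$, or $c_J=K_{IJ}$ for all $J$.*

*(a) For all $x_1,\dots,x_{n-1}\ge0$, the polynomial $\sum_Jc_Jx^{A(J)}t^{\ell(J)-1}$ is ultra log-concave of order $n-1$.*

*(b) Let $i\ne j$ belong to $D(J)$, and put $d=\ell(J)-1$. Let $J_i$, $J_j$, $J_{ij}$ be obtained by deleting $i$, $j$, or both from $D(J)$. Then*
$$c_J\,c_{J_{ij}}\le 2\Big(1-\frac1d\Big)c_{J_i}c_{J_j}.$$

*Proof.* Part (a) follows from (L1) and (L4).

For (b), extract the coefficient of $x^{A(J)}$ with respect to the variables indexed by $A(J)$. Set the remaining $x$-variables other than $x_i,x_j$ to zero, and apply $\partial_z^{d-2}/(d-2)!$. The result is the Lorentzian quadratic form
$$\tbinom d2c_Jz^2+(d-1)(c_{J_i}x_i+c_{J_j}x_j)z+c_{J_{ij}}x_ix_j .$$
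Its $3\times3$ Hessian has nonnegative trace and at most one positive eigenvalue, so its determinant is nonnegative. This determinant equals
$$(d-1)\,c_{J_{ij}}\big(2(d-1)c_{J_i}c_{J_j}-d\,c_Jc_{J_{ij}}\big).$$
The inequality follows if $c_{J_{ij}}>0$, and it is trivial otherwise. ∎

## 5. Nonvanishing of Kostka and Kostka–Gessel Numbers.

For compositions $I,J$ of $n$, consider the following conditions, in which $p\le q$:
$$|D(J)\cap[p,n-1]|\ge q-p+1\quad\text{whenever }[p,q]\subseteq D(I),\tag{4}$$
$$|A(J)\cap[1,q]|\ge q-p+1\quad\text{whenever }[p,q]\subseteq A(I).\tag{5}$$

**Proposition 2.** *One has $G_{IJ}>0$ if and only if (4) and (5) hold. One has $K_{IJ}>0$ if and only if (4) holds.*

Let $e_i=1$ for $i\in D(J)$ and $e_i=0$ for $i\in A(J)$. The proof rests on a lattice point formula.

**Lemma 3.** *$G_{IJ}$ is the number of integer sequences $(k_i,b_i)_{i=1}^n$ such that $k_1=k_n=0$, $0\le b_i\le k_i$ for all $i$, and for $i<n$*
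$$k_i-k_{i+1}\in\{e_i-1,e_i\},\qquad\begin{cases}b_i\ge b_{i+1}+e_i&\text{if }d_i=0,\\ b_i\le b_{i+1}+e_i-1&\text{if }d_i=1.\end{cases}$$

*Proof.* The operator $T_0$ sends $s^at^b$ to the sum of the monomials of degree $a+b-1$ whose $t$-degree is at least $b$. The operator $T_1$ sends it to the sum of those whose $t$-degree is at most $b-1$.

Set all $y_i=1$ in (3) and extract the coefficient of $x^{A(J)}$. Step $i$ then multiplies by $(s+1)t^{e_i}$ and applies $T_{d_i}$. Expand, recording the monomial $s^{k_i-b_i}t^{b_i}$ chosen after step $i$. The contributions to the constant term of $E_1$ correspond to the stated sequences, one each. ∎

*Proof of Proposition 2.* Put $\alpha_i=\sum_{j=i}^{n-1}e_j$ and $\beta_i=\sum_{j=1}^{i-1}(1-e_j)$. Every sequence $k$ in Lemma 3 satisfies $k_i\le\min(\alpha_i,\beta_i)$. The sequence $\min(\alpha_i,\beta_i)$ itself has the required end values and differences. Since $k$ restricts $b$ only from above, it suffices to decide whether $b$ exists for $k_i=\min(\alpha_i,\beta_i)$.

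Put $\gamma_i=\sum_{j=i}^{n-1}(e_j-d_j)$ and $v_i=b_i-\gamma_i$. Let $\trianglelefteq$ be the partial order on $[n]$ generated by $i\trianglelefteq i+1$ for $d_i=1$ and $i+1\trianglelefteq i$ for $d_i=0$. The conditions on $b$ say that $v$ is order-preserving and $-\gamma_i\le v_i\le k_i-\gamma_i$. Such a $v$ exists if and only if
$$\gamma_j-\gamma_i\le k_j\qquad\text{whenever } i\trianglelefteq j .$$
Necessity is clear. For sufficiency take $v_j=\max_{i\trianglelefteq j}(-\gamma_i)$.

The case $i=j$ is automatic. The other comparable pairs are of two kinds.

- If $(i,j)=(p,q+1)$ with $[p,q]\subseteq D(I)$, the condition is $\sum_{r=p}^q(1-e_r)\le\min(\alpha_{q+1},\beta_{q+1})$. The bound by $\beta_{q+1}$ is automatic, and the bound by $\alpha_{q+1}$ is (4).
- If $(i,j)=(q+1,p)$ with $[p,q]\subseteq A(I)$, the condition is $\sum_{r=p}^qe_r\le\min(\alpha_p,\beta_p)$. The bound by $\alpha_p$ is automatic, and the bound by $\beta_p$ is (5).

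This proves the first assertion.

For the second, note that $K_{IJ}=\sum_{J'\preceq J}G_{IJ'}$. Condition (4) survives enlarging $D(J)$, so it is necessary.

Suppose (4) holds. Let $r$ be the size of a longest interval in $D(I)$, with $r=0$ if $D(I)$ is empty. Let $D(J')$ consist of the $r$ largest elements of $D(J)$. Then $J'$ still satisfies (4).

Given $[p,q]\subseteq A(I)$, condition (5) for $J'$ reads $|D(J')\cap[1,q]|\le p-1$. This is clear if $r\le p-1$. Otherwise a longest interval of $D(I)$ lies to the right of $q$. Applying (4) to that interval places all of $D(J')$ to the right of $q$. Thus (5) holds in both cases, and $K_{IJ}\ge G_{IJ'}>0$. ∎

**Example 2.** For $I=(2,2)$, condition (4) says that $D(J)$ meets $\{2,3\}$, and (5) says that $1\notin D(J)$. This leaves $J=31,\ 22,\ 211$, as in Example 1.

## 6. Multiplication and the Lorentzian Property.

**Proposition 3.** *Let $f,g\in\mathbf{NSym}$ be homogeneous of degrees $m,n\ge1$. If $\widehat f$ and $\widehat g$ are Lorentzian, so is $\widehat{fg}$.*

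The operator used below is a factored form of the one with which Brändén and Leander [BL] proved that shuffle products preserve stability. For a one-variable relative of the proposition see [BFJ].

*Proof.* For compositions $I$ of $m$ and $J$ of $n$, put $B=D(I)\cup\{m\}\cup(m+A(J))$. The compositions $K$ allowed in (N2) are those with $A(K)=A(I)\cup U$ for some $U\subseteq B$. For them $\ell(K)-\ell(I)=n-|U|$. So (N2) is equivalent to
$$\widehat{L^IL^J}=x^{A(I)}z^{\ell(I)-1}\,[u^m]\,(u+z)^{m-\ell(I)+\ell(J)}\prod_{i\in B}(u+x_i).\tag{6}$$

Let $f^\uparrow$ be obtained from $\widehat f$ by polarizing $z$ into $y_1,\dots,y_{m-1}$. Form the product
$$\Big(f^\uparrow\prod_{i<m}(u+x_i)(u+y_i)\Big)\cdot(u+x_m)(u+z)\,\widehat g(u+x_{m+1},\dots,u+x_{m+n-1},u+z).$$
Extract $[u^{2m-1}]$, discard all monomials divisible by some $x_i^2$ or $y_i^2$, and set every $y_i=z$. The discarding can be done by polarizing $z$, taking the multi-affine part, and setting the new variables equal to $z$ again. The result is therefore Lorentzian by (L1) and (L2).

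It remains to identify the result with $\widehat{fg}$. By bilinearity take $f=L^I$ and $g=L^J$. Then $f^\uparrow$ is an average of monomials $x^{A(I)}y^V$ with $|V|=\ell(I)-1$. After discarding squares and setting $y_i=z$, the first bracket becomes
$$u^{m-1}x^{A(I)}z^{\ell(I)-1}(u+z)^{m-\ell(I)}\prod_{i\in D(I)}(u+x_i).$$
The remaining factor is $(u+x_m)(u+z)^{\ell(J)}\prod_{i\in A(J)}(u+x_{m+i})$. The coefficient of $u^{2m-1}$ in their product is (6). ∎

**Corollary 2.** *The conclusions of Proposition 1 and Corollary 1 hold for the fundamental and monomial expansions of any product of ribbon Schur functions and fundamental functions. In particular they hold for the complete and elementary bases.*

*Proof.* Each $\widehat{L^J}$ is a monomial, hence Lorentzian. Apply Propositions 1 and 3 and formula (1). ∎

**Example 3.** Homogeneous stable polynomials with nonnegative coefficients are Lorentzian, so one may ask whether $\widehat{R^I}$ is always stable. It is not. Since $R^{(m,n)}=L^{(m)}L^{(n)}-L^{(m+n)}$, formula (6) gives
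$$\widehat{R^{(m,n)}}(1,\dots,1,t)=\sum_{r\ge1}\binom mr\binom nrt^r .$$
This is Brändén's polynomial [B], which has nonreal zeros once $\min(m,n)$ is large enough. Stability would force all its zeros to be real.

## 7. From Ribbons to Planar Posets.

Let $P$ be a poset with $n\ge1$ elements and let $\omega:P\to[n]$ be any bijection. Read each linear extension $\sigma$ as a word in the labels, and put $W_{P,\omega}(t)=\sum_\sigma t^{\operatorname{des}\sigma}$. The poset is **strongly planar** if the Hasse diagram of $P\cup\{\hat0,\hat1\}$ can be drawn in the plane with upward edges and no crossings.

**Proposition 4.** *If $P$ is strongly planar, then for every $\omega$ the polynomial $W_{P,\omega}$ is ultra log-concave of order $n-1$.*

I will first prove a statement about flows. Three ideas here are borrowed. The passage from planar posets to flows is that of [MMS], where the labeling is natural. Changes of variables in residue formulas for flows are used in [BV]. Truncating geometric series to obtain DL polynomials is done in [HMMS]; see also [LM].

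### 7.1. Integer Flows.

Consider a directed multigraph on $\{0,\dots,m+1\}$ with edge set $\mathcal E$, in which each edge $e$ goes from $\lambda(e)$ to $\rho(e)>\lambda(e)$. Let $l_i$ and $r_i$ be the indegree and outdegree of $i$. Fix integers $c_1,\dots,c_m$.

Let $\phi(k)$ be the number of maps $g:\mathcal E\to\mathbb Z_{\ge0}$ whose outflow at $0$ is $k$ and whose outflow minus inflow at each $i\in[m]$ is $c_i$.

**Lemma 4.** *Suppose that $p_i=r_i-1+c_i$ and $q_i=l_i-1-c_i$ are nonnegative for all $i\in[m]$. Then*
$$(1-t)^{|\mathcal E|-m}\sum_{k\ge0}\phi(k)t^k=t^{-\sum c_i}\,Q(t,1),$$
*where $Q(x,y)$ is Lorentzian of degree $\delta=\sum_{i=1}^m(l_i-1)$.*

*Proof.* Fix $0<t<1$ and put $s_0=1/t$, $s_{m+1}=1$. Expanding geometric series gives
$$\sum_k\phi(k)t^k=\oint\cdots\oint\ \prod_{e}\Big(1-\frac{s_{\rho(e)}}{s_{\lambda(e)}}\Big)^{-1}\prod_{i=1}^m\frac{s_i^{c_i}\,ds_i}{2\pi\sqrt{-1}\,s_i},$$
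over circles with $1/t>|s_1|>\dots>|s_m|>1$.

Substitute $s_i=(1+u_i)/(1+tu_i)$, with $u_{m+1}=0$. For $i,j\ge1$,
$$1-\frac{s_j}{s_i}=\frac{(1-t)(u_i-u_j)}{(1+u_i)(1+tu_j)},\qquad 1-\frac{s_j}{s_0}=\frac{1-t}{1+tu_j},\qquad\frac{ds_i}{s_i}=\frac{(1-t)\,du_i}{(1+u_i)(1+tu_i)}.$$
So the left side of the lemma equals
$$\oint\cdots\oint\ \frac{\prod_{i=1}^m(1+u_i)^{p_i}(1+tu_i)^{q_i}}{\prod_{e:\,\lambda(e)\ne0}(u_{\lambda(e)}-u_{\rho(e)})}\ \prod_{i=1}^m\frac{du_i}{2\pi\sqrt{-1}}.\tag{7}$$

The inverse map $u=(s-1)/(1-ts)$ is a Möbius transformation with no pole in $|s|<1/t$. Hence the new contours are nested, positively oriented circles around $0$. Shrink all their centers to $0$ by a common factor, keeping the radii. The circles stay nested around $0$. Since $p_i,q_i\ge0$, no pole is crossed.

Thus (7) is the coefficient of $(u_1\cdots u_m)^{-1}$ in the integrand, expanded by the rule
$$(u_i-u_j)^{-1}=\sum_{a\ge0}u_j^au_i^{-a-1}\qquad(i<j).\tag{8}$$

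Now replace the numerator of (7) by
$$\prod_{i=1}^m\Big(\prod_{a=1}^{p_i}(u_i+x_{ia})\prod_{b=1}^{q_i}(u_i+y_{ib})\Big),$$
with distinct new variables, and call the resulting coefficient $\widetilde Q$. It is multi-affine and homogeneous of degree $\sum(p_i+q_i)-\sum r_i+m=\delta$.

Only finitely many terms of (8) contribute. Indeed, comparing powers of $u_i$ bounds the indices $a$ on edges leaving $i$ in terms of those on edges entering $i$, and one inducts on $i$. For large $N$, each series (8) may therefore be replaced by $u_i^{-N-1}h_N(u_i,u_j)$.

Consequently $\widetilde Q$ is a coefficient of a product of nonnegative linear forms and complete symmetric polynomials. By Lemma 1 it is DL, and being multi-affine it is Lorentzian. Set all $x_{ia}=x$ and $y_{ib}=y$ to obtain a Lorentzian polynomial $Q(x,y)$. Then (7) equals
$$t^{\sum q_i}Q(1,1/t)=t^{\sum q_i-\delta}Q(t,1)=t^{-\sum c_i}Q(t,1).\qquad∎$$

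**Corollary 3.** *If every vertex lies on a directed path from $0$ to $m+1$, the polytope of nonnegative unit flows from $0$ to $m+1$ has an ultra log-concave $h^*$-polynomial, of order $\delta$.*

*Proof.* Take all $c_i=0$. The polytope has dimension $|\mathcal E|-m-1$ and Ehrhart polynomial $\phi$. ∎

### 7.2. Labeled Posets.

*Proof of Proposition 4.* Let $\mathcal E$ be the edge set of the drawing of $P\cup\{\hat0,\hat1\}$. Call an edge $a\lessdot b$ *strict* if $a,b\in P$ and $\omega(a)>\omega(b)$, and *weak* otherwise. Put $\varepsilon_e=1$ for strict edges and $\varepsilon_e=0$ for weak ones.

Let $\Omega(k)$ count the integer functions $v$ on $P\cup\{\hat0,\hat1\}$ such that $v(\hat0)=0$, $v(\hat1)=k$, and $g_e=v(b)-v(a)-\varepsilon_e\ge0$ for each edge $e=(a\lessdot b)$. The theory of $(P,\omega)$-partitions [S, §3.15] gives
$$\sum_{k\ge0}\Omega(k)t^k=\frac{W_{P,\omega}(t)}{(1-t)^{n+1}}.$$

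If the drawing has $m$ bounded faces, Euler's formula gives $|\mathcal E|-m=n+1$. Split the outer face into a left face $0$ and a right face $m+1$, each bordered by a maximal chain. I use two standard facts about planar acyclic graphs with one source and one sink, both on the outer face [DETT, §4.2].

- The boundary of each bounded face consists of two directed paths with common ends, its left and right sides.
- The dual graph, directed from left to right, is acyclic.

Number the bounded faces so that every edge $e$ has its left face $\lambda(e)$ smaller than its right face $\rho(e)$. This is a graph as in Section 7.1, with $l_i$ and $r_i$ the lengths of the left and right sides of face $i$. Put
$$c_i=\sum_{\rho(e)=i}\varepsilon_e-\sum_{\lambda(e)=i}\varepsilon_e .$$
Let $\eta$ and $\eta'$ be the numbers of strict edges on the left and right boundary chains. Then $\sum_{i=1}^m c_i=\eta-\eta'$.

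The numbers $g_e+\varepsilon_e$ are the increments of a function $v$ exactly when their sums along the two sides of every bounded face agree. This says that $g$ has outflow minus inflow $c_i$ at each $i\in[m]$. Moreover $v(\hat1)$ is $\eta$ plus the outflow at $0$. Hence
$$\sum_k\Omega(k)t^k=t^\eta\sum_k\phi(k)t^k .$$

To check the hypothesis of Lemma 4, observe that $p_i+1$ is the number of weak edges on the right side of face $i$ plus the number of strict edges on its left side. Suppose the right side has no weak edge. Then its ends lie in $P$, and the bottom has a larger label than the top. So the left side has a strict edge. Therefore $p_i\ge0$, and by symmetry $q_i\ge0$.

Lemma 4 now gives $W_{P,\omega}(t)=t^{\eta'}Q(t,1)$, where $Q$ is Lorentzian of degree $\delta=n+1-l_{m+1}$. The first and last edges of the right boundary chain are weak, so $\eta'\le l_{m+1}-2$, that is, $\delta+\eta'\le n-1$. Thus
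$$z^{n-1}W_{P,\omega}(t/z)=t^{\eta'}z^{\,n-1-\delta-\eta'}Q(t,z)$$
is Lorentzian, and (L4) finishes the proof. ∎

**Example 4.** For the poset $a<c>b<d$ with a natural labeling, (7) is the coefficient of $(u_1u_2)^{-1}$ in
$$\frac{(1+u_1)(1+tu_1)(1+u_2)(1+tu_2)}{u_1(u_1-u_2)u_2^2},$$
namely $1+3t+t^2$. If $b\lessdot c$ is made strict, the numerator becomes $(1+tu_1)^2(1+u_2)^2$. The coefficient is then $4t+t^2$, in agreement with Example 1.

**Corollary 4.** *For every skew shape with $n$ cells, the polynomial $\sum_Tt^{\operatorname{des}T}$, summed over standard Young tableaux of that shape, is ultra log-concave of order $n-1$.*

*Proof.* The sum is $W_{P,\omega}$ for the poset of cells, labeled from left to right along rows, starting with the bottom row in English notation. Draw cell $(i,j)$ at the point $(j-i,\,i+j)$. Edges then join adjacent vertical lines and do not cross. Each minimal cell is the lowest on its line, and each maximal cell is the highest. They can therefore be joined to $\hat0$ and $\hat1$ without crossings, and Proposition 4 applies. ∎

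## 8. Summary and Open Questions.

Every row of the matrices $(G_{IJ})$ and $(K_{IJ})$ is the coefficient array of a Lorentzian polynomial with explicit support. The Lorentzian property passes to arbitrary products of ribbons.

Two questions are not settled here. First, for which $I$ is $\widehat{R^I}$ stable? Example 3 shows that it fails for some $I$. Second, does Proposition 4 hold without planarity? The proof needs the planar dual graph, so it does not cover all posets of width two and does not contain the theorem of [AJ]. Posets drawn on a cylinder would be a natural common setting for the two results.
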